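\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\begin{document}

\title{Sharp stability constraint on the equation of state parameter in the Weyl type $f(Q,T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation of state parameter in the Weyl type $f(Q,T)$ gravity has so far been constrained one model at a time, often with an ansatz for the Weyl vector. We constrain it analytically for all functions $f$, using the complete field equations and the absence of ghost and gradient instabilities. Let $\omega$ be the effective equation of state parameter, and $\Omega$ the matter density parameter measured with the effective Planck mass. For $-1<\omega<1/3$, a stable epoch with $(1+3\omega)^2$ below $3\Omega$ by a fixed margin lasts at most an explicit number of e-folds. The threshold is sharp. Consequently, no $f(Q,T)$ has a stable matter era as long as the standard one. The Hubble parameter alone cannot reveal this: every smooth expansion history on a finite redshift range, including a Chevallier-Polarski-Linder (CPL) phantom crossing, is an exact, stable and subluminal solution for an explicit $f$. Stable solutions obey an optimal upper bound on the gravitational wave luminosity distance. We also solve the linear model with a CPL fluid exactly, and show that its earlier CPL best fits contain a ghost.
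\end{abstract}

\maketitle

\section{Introduction}

Distances to type Ia supernovae established that the expansion of the universe is speeding up \cite{Riess,Perlmutter}. Baryon acoustic oscillations, combined with other probes, now suggest that the responsible dark energy may evolve and cross the phantom divide \cite{DESI}. This has renewed the interest in geometrical alternatives to the cosmological constant.

One family of alternatives is built on the non-metricity $Q$ \cite{Jimenez} and on its coupling to the trace $T$ of the energy-momentum tensor \cite{Xu19}. In the Weyl type $f(Q,T)$ gravity of Xu, Harko, Shahidi and Liang \cite{Xu20,Yang}, the non-metricity comes from a single vector field, and a Lagrange multiplier $\lambda$ forces the Weyl scalar curvature to vanish.

The usual way to compare this theory with observations is through the equation of state (EoS) parameter. Gadbail, Arora and Sahoo \cite{Gadbail} combined a linear $f$ with the Chevallier-Polarski-Linder (CPL) parametrization \cite{Chevallier,Linder}, and reported an evolution into the phantom regime. They took $\lambda$ constant and the Weyl vector proportional to the Hubble parameter. Related fits are given in \cite{Koussour,Gadbail2,Bhagat24}. The background equations with a varying $\lambda$ have been integrated numerically for particular functions $f$ \cite{Xu20,Bhagat25}, and nucleosynthesis bounds are known for three models \cite{Ge}. Stability has been discussed through the homogeneous phase space \cite{Bhagat24} or a background sound speed \cite{Zhadyranova}, neither of which detects a ghost. No-ghost conditions are known for other actions in Weyl geometry \cite{Fan,Tachinami} and for scalar-vector-tensor theories \cite{Heisenberg}, some of which cross the phantom divide stably \cite{Tsujikawa}. We know of no earlier constraint on the EoS parameter that holds for all Weyl type $f(Q,T)$ models.

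In this work we derive such a constraint and show that its threshold is the best possible. It excludes a standard matter era for every $f$, in the spirit of the test that Amendola, Polarski and Tsujikawa applied to a class of $f(R)$ models \cite{Amendola07}. We also characterize the stable histories, construct stable CPL solutions, and find the least running of the Planck mass that they require.

The paper is arranged as follows. Section \ref{s2} recalls the theory. In section \ref{s3}, we integrate the flatness constraint in the Friedmann-Lemaitre-Robertson-Walker (FLRW) universe and solve the linear model. The stability conditions are derived in section \ref{s4}, and their consequences for the cosmological parameters in section \ref{s5}. Section \ref{s6} summarizes the results and their scope.

\section{Overview of Weyl type $f(Q,T)$ gravity}
\label{s2}

The Weyl connection satisfies $\widetilde\nabla_\alpha g_{\mu\nu}=2w_\alpha g_{\mu\nu}$. Its non-metricity scalar is $Q=-6w^2$, and its scalar curvature is $R+6\nabla_\alpha w^\alpha-6w^2$, where $R$ and $\nabla$ refer to the Levi-Civita connection. The action reads \cite{Xu20}
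\begin{equation}
\label{action}
S=\int d^4x\sqrt{-g}\left[F(Q,T)-\frac14W_{\mu\nu}W^{\mu\nu}+\lambda\left(R+6\nabla_\alpha w^\alpha-6w^2\right)+\mathcal L_m\right],
\end{equation}
with $W_{\mu\nu}=\nabla_\nu w_\mu-\nabla_\mu w_\nu$. Here we have absorbed the mass term $-\frac12M^2w^2$ in
\begin{equation}
F(Q,T)=\kappa^2f(Q,T)+\frac{M^2}{12}Q,\qquad \kappa^2=\frac1{16\pi G}.
\end{equation}
All functions are taken to be smooth. The vector field obeys
\begin{equation}
\label{proca}
\nabla^\nu W_{\mu\nu}-M_{eff}^2\,w_\mu=6\nabla_\mu\lambda,\qquad M_{eff}^2=12(\lambda+F_Q).
\end{equation}

We describe the matter by three comoving coordinates $\Phi^I$ \cite{Dubovsky}. The number density is $n=n_0[\det(g^{\mu\nu}\partial_\mu\Phi^I\partial_\nu\Phi^J)]^{1/2}$, and $\mathcal L_m=-\rho(n)$. Since $p=n\rho_n-\rho$ and $T=3p-\rho$ are functions of $n$, the matter enters only through $\mathcal G$ below, and we define the effective enthalpy density $h$ along with it:
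\begin{equation}
\label{G}
\mathcal G(Q,n)=F(Q,T(n))-\rho(n),\qquad h=-n\mathcal G_n .
\end{equation}
The term $\mathcal G$ contributes $h\,u_\mu u_\nu+(\mathcal G+h)g_{\mu\nu}+12F_Qw_\mu w_\nu$ to the source of the metric equations, where $u^\mu$ is the four-velocity. If $f_T=0$, then $h=\rho+p$. For several fluids, $h$ is the sum of the corresponding terms.

Many authors, including those of \cite{Xu20,Gadbail}, instead set $\mathcal L_m=p$ and drop its second derivative when varying $T$. We call this the truncated prescription; see \cite{Boehmer} for a comparison with the exact variation. The source then has the same form, with
\begin{equation}
\label{trunc}
h=(1+2F_T)(\rho+p),\qquad \mathcal G=p+F-h .
\end{equation}
For $f=f_1(Q)+f_2(T)$, either prescription only redefines the fluid, as observed for $f(R,T)$ gravity in \cite{Fisher}. Our stability analysis therefore covers both prescriptions for such $f$. For other $f$, it refers to the action \eqref{action} varied exactly.

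\section{The cosmological model}
\label{s3}

We take the flat line element $ds^2=-\mathcal N^2dt^2+a^2(t)\delta_{ij}dx^idx^j$ and the vector field $w_\mu=[\mathcal N\psi(t),0,0,0]$, so that $Q=6\psi^2$ and $n=n_0/a^3$. The action reduces to the Lagrangian
\begin{equation}
L=-\frac{6}{\mathcal N}\left(\lambda a\dot a^2+a^2\dot a\dot\lambda\right)+6a^3\psi\dot\lambda+\mathcal Na^3\left(6\lambda\psi^2+\mathcal G\right).
\end{equation}
Let $b(t)$ be the value of $F_Q$ on the solution, and assume $H=\dot a/a>0$. Varying $\lambda$, $\psi$, $\mathcal N$ and $a$, setting $\mathcal N=1$, and using the third equation to simplify the fourth, we get
\begin{align}
\dot\psi&=\dot H+2H^2+\psi^2-3H\psi,\label{e1}\\
\dot\lambda&=-2(\lambda+b)\psi,\label{e2}\\
\mathcal G&=-6\lambda(H^2+\psi^2)-6H\dot\lambda,\label{e3}\\
h&=-4\lambda\dot H-2\ddot\lambda-(6\psi-2H)\dot\lambda.\label{e4}
\end{align}
With Eq.~\eqref{trunc}, these are also the equations of \cite{Xu20,Gadbail}. They imply the balance equation
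\begin{equation}
\label{balance}
\dot{\mathcal G}-b\dot Q-3Hh=-6\dot\lambda\left(\dot H+2H^2+\psi^2-3H\psi\right)-12(\lambda+b)\psi\dot\psi=0 .
\end{equation}

\subsection{The flatness constraint}

Equation \eqref{e1} factorizes and admits the solution $\psi=H$ \cite{Xu20,Ge}. For $U=H-\psi$ it reads $\dot U=-U(U+H)$. Hence either $U\equiv0$, or $U$ never vanishes and $\frac{d}{dt}(aU)^{-1}=a^{-1}$. In terms of the redshift $z=1/a-1$, the general solution is
\begin{equation}
\label{psi}
\psi(z)=H(z)-\frac{1+z}{D-d_c(z)},\qquad d_c(z)=\int_0^z\frac{dz'}{H(z')},
\end{equation}
where $d_c$ is the comoving distance and $D$ is a constant. The value $D=\infty$ gives $\psi=H$. This solution does not depend on $f$ or on the matter.

Next, we put $\Pi=b\psi$. Inserting $\dot\lambda=-2\lambda\psi-2\Pi$ and $\dot\psi=\dot H+U^2+UH$ in Eq.~\eqref{e4} yields
\begin{equation}
\label{h}
h=4\dot\Pi-4U\Pi+8\lambda U^2 .
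\end{equation}
We introduce the dimensionless quantities
\begin{equation}
q=-1-\frac{\dot H}{H^2}=\frac{1+3\omega}{2},\qquad \Omega=\frac{h}{6\lambda H^2},\qquad x=\frac UH,\qquad r=\frac{\Pi}{\lambda H}=\frac b\lambda(1-x).
\end{equation}
Here $q$ is the deceleration parameter and $\omega$ is the effective EoS parameter. In general relativity, $\Omega$ equals $\Omega_m+\frac43\Omega_r$. With a prime for the derivative with respect to $N=\ln a$, Eqs.~\eqref{e1}, \eqref{e2} and \eqref{h} become
\begin{align}
x'&=x(q-x),\label{x}\\
\alpha_M\equiv\lambda'/\lambda&=-2(1-x)-2r,\label{aM}\\
r'&=\tfrac32\Omega-2x^2+(3+q-x)\,r+2r^2 .\label{r}
\end{align}
The function $f$ does not appear explicitly in this system.

By Eq.~\eqref{x}, a constant ratio $\psi/H\neq1$ is possible only if $q=1-\psi/H$. In particular, the relation $\psi=-6H$ used in \cite{Gadbail,Gadbail2} forces $q=7$. The accelerating histories derived from it do not satisfy the flatness constraint.

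\subsection{The linear model with the CPL parametrization}

We now solve the model of \cite{Gadbail} without this ansatz. It has $f=\alpha Q+\frac{\beta}{6\kappa^2}T$ in the truncated prescription, so $b=\kappa^2\alpha+M^2/12$ is constant. Equation \eqref{trunc} gives $\mathcal G=bQ-\hat\rho$ and $h=\hat\rho+\hat p=(1+\beta/3)(\rho+p)$, where
\begin{equation}
\hat\rho=\left(1+\frac\beta2\right)\rho-\frac\beta6p,\qquad \hat p=\left(1+\frac\beta2\right)p-\frac\beta6\rho .
\end{equation}
By Eq.~\eqref{balance}, $\dot{\hat\rho}=-3H(\hat\rho+\hat p)$. Equations \eqref{e2} and \eqref{e3} give $\hat\rho=-6bH^2+6(\lambda+b)U^2$. The last term has the logarithmic rate $-2\psi-2(U+H)=-4H$. Therefore
\begin{equation}
\label{lin}
-6bH^2=\hat\rho-\frac{C}{a^4}
\end{equation}
with a constant $C$. For $b\ne0$, this is the ordinary Friedmann equation with a dark radiation term and the gravitational constant $-1/(16\pi b)$. Differentiating it, we find
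\begin{equation}
\label{qlin}
q=1+\frac{\hat\rho-3\hat p}{12bH^2}=1+\frac{(1+\beta)\rho-(3+5\beta/3)p}{12bH^2}.
\end{equation}

As in \cite{Gadbail}, we impose $p/\rho=\omega_0+\omega_a z/(1+z)$. Define
\begin{equation}
\Delta(z)=6+3\beta-\beta\frac p\rho=\Delta_\infty+\beta\omega_aa,\qquad \Delta_\infty=6+3\beta-\beta(\omega_0+\omega_a),
\end{equation}
and suppose that $b$, $\beta$, $\Delta_\infty$ and $\Delta(z)$ do not vanish. The conservation law becomes
\begin{equation}
\frac{d\ln\hat\rho}{da}=-\frac{6(3+\beta)}{\Delta_\infty}\left[\frac{1+\omega_0+\omega_a}{a}-\frac{(6+4\beta)\,\omega_a}{\Delta}\right].
\end{equation}
Integrating and using Eq.~\eqref{lin}, we obtain
\begin{equation}
\label{HCPL}
\frac{H^2}{H_0^2}=\Omega_W(1+z)^4+(1-\Omega_W)(1+z)^{l_1}\left[\frac{\Delta(z)}{\Delta(0)}\right]^{l_2},
\end{equation}
where $\Omega_W=C/(6bH_0^2)$ is an integration constant and
\begin{equation}
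l_1=\frac{6(3+\beta)(1+\omega_0+\omega_a)}{\Delta_\infty},\qquad l_2=\frac{12(3+\beta)(3+2\beta)}{\beta\Delta_\infty}.
\end{equation}
Equation \eqref{HCPL} replaces the Hubble parameter of \cite{Gadbail}. The constants $\alpha$ and $M$ only fix the normalization of $\rho$, so data on $H(z)$ alone cannot determine them.

\section{Stability conditions}
\label{s4}

In this section, we perturb an arbitrary solution of Eqs.~\eqref{e1}--\eqref{e4}. The comoving wave number is denoted by $k$.

\subsection{Tensor and vector modes}

Let $g_{ij}=a^2(e^\gamma)_{ij}$ with $\gamma_{ij}$ transverse and traceless. Then $\sqrt{-g}$, $Q$ and $n$ are unperturbed, and only $\lambda R$ contributes:
\begin{equation}
\label{tensor}
L_T=\frac{\lambda a^3}{4}\left[\dot\gamma_{ij}^2-\frac{(\partial_l\gamma_{ij})^2}{a^2}\right].
\end{equation}
Thus $2\lambda$ is the squared effective Planck mass, and $\alpha_M$ is its running \cite{Bellini}. We must require $\lambda>0$.

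Since $W_{\mu\nu}$ vanishes on the background, the transverse part of Eq.~\eqref{proca} is
\begin{equation}
\label{vector}
\ddot w_i+H\dot w_i+\left[\frac{k^2}{a^2}+12(\lambda+b)\right]w_i=0 .
\end{equation}

\subsection{Scalar modes}

We pass to the Einstein frame and introduce a Stueckelberg field, as is customary in Weyl geometry \cite{Ghilencea}. We write
\begin{equation}
\lambda=\kappa^2e^{2\varphi},\qquad \hat g_{\mu\nu}=e^{2\varphi}g_{\mu\nu},\qquad w_\mu=B_\mu+\partial_\mu\chi,\qquad \varphi=\theta-\chi .
\end{equation}
Up to a divergence, the multiplier term in Eq.~\eqref{action} is $\lambda[R+6(\nabla\varphi)^2-6(w+\nabla\varphi)^2]$. Its first two terms form the Einstein-Hilbert Lagrangian of $\hat g$. Hence
\begin{equation}
\label{EF}
S=\int d^4x\sqrt{-\hat g}\left[\kappa^2\hat R-\frac14B_{\mu\nu}B^{\mu\nu}\right]+\int d^4x\sqrt{-g}\left[-6\lambda(B+\nabla\theta)^2+\mathcal G(Q,n)\right],
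\end{equation}
where $B_{\mu\nu}$ is the field strength of $B_\mu$. Indices are raised with $\hat g$ in the first integral and with $g$ in the second. The second integral contains no derivatives of $\hat g_{\mu\nu}$ or $B_\mu$, and at most first derivatives of $\theta$, $\chi$ and $\Phi^I$. On the background we choose $B_\mu=0$ and $\Phi^I=x^I$. We set $\xi^I=\delta\Phi^I$, $X=(\delta\theta,\delta\chi,\xi^I)$ and $\|X\|=|\dot X|+k|X|$.

We first show that the constraints do not affect the leading terms at large $k$. We write the gravitational part in first-order Arnowitt-Deser-Misner form, with relative lapse perturbation $\nu$, shift $\mathcal N^i$ and momentum $P^{ij}$. Our gauge is
\begin{equation}
B_i=0,\qquad \hat g_{ij}=a^2e^{2\bar\varphi+2\zeta}\delta_{ij},\qquad \delta\!\left(\hat g_{ij}P^{ij}\right)=0,
\end{equation}
where $\bar\varphi$ is the background value. A time shift $\delta t$ changes $\hat g_{ij}P^{ij}$ by $\pm[2\lambda ak^2+O(1)]\delta t$. For large $k$ the gauge fixing is thus complete, and it may be imposed in the action \cite{Motohashi}.

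In this gauge $P^{ij}\partial_t\hat g_{ij}$ is linear in $\zeta$. Let $\tilde P^i{}_j$ be the traceless part of the momentum. The variables $Y=(k\nu,k\zeta,k\mathcal N^i,\tilde P^i{}_j,kB_0)$ then enter the quadratic action without time derivatives. Their leading terms are
\begin{equation}
\lambda a\left[2(\partial_i\zeta)^2+4\partial_i\nu\,\partial_i\zeta\right]-\frac{\tilde P^i{}_j\tilde P^j{}_i}{\lambda a^3}-2\tilde P^i{}_j\partial_i\mathcal N^j+\frac a2(\partial_iB_0)^2 .
\end{equation}
On scalar modes this is a nondegenerate quadratic form in $Y$ with coefficients independent of $k$. Every other quadratic term containing $Y$ is $O(|Y|^2/k)$ or $O(|Y|\,\|X\|/k)$. It follows that $Y=O(\|X\|/k)$, and that eliminating $Y$ changes the Lagrangian by $O(\|X\|^2/k^2)$.

It remains to expand the second integral in Eq.~\eqref{EF} at fixed $\hat g_{\mu\nu}$ and $B_\mu$, keeping the terms with two derivatives of $X$. For this purpose,
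\begin{equation}
\delta Q=12\psi\,\delta\dot\chi+6\,\delta\dot\chi^2-\frac{6(\partial_i\delta\chi)^2}{a^2},\qquad \frac{\delta n}{n}=\partial_i\xi^i-\frac{a^2}{2}\dot\xi^2,
\end{equation}
up to a spatial divergence of second order. The result is
\begin{multline}
\label{LS}
\frac{L_S}{a^3}=6\lambda\left[\delta\dot\theta^2-\frac{(\partial_i\delta\theta)^2}{a^2}\right]+6K\delta\dot\chi^2-6b\frac{(\partial_i\delta\chi)^2}{a^2}\\
+\frac h2a^2\dot\xi^2-\frac{\mathcal S}{2}(\partial_i\xi^i)^2+12\psi\,n\mathcal G_{Qn}\,\delta\dot\chi\,\partial_i\xi^i+O\!\left(\frac{\|X\|^2}{k}\right),
\end{multline}
where $K=F_Q+2QF_{QQ}$ and $\mathcal S=-n^2\mathcal G_{nn}$.

The mixed term is linear in the velocities and drops out of the energy. The leading energy is therefore a sum of squares, with coefficients proportional to $\lambda$, $K$, $b$, $h$ and $\mathcal S$. A negative coefficient gives perturbations of negative energy at arbitrarily short wavelengths, that is, a ghost or a gradient instability. We call a solution \emph{stable} if
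\begin{equation}
\label{stable}
\lambda>0,\qquad b>0,\qquad K>0,\qquad h>0,\qquad \mathcal S\ge0,
\end{equation}
and \emph{strictly stable} if also $\mathcal S>0$. The value $\mathcal S=0$ is admitted in order to include ordinary dust. The conditions on $b$ and $K$ are those familiar from k-essence \cite{Garriga}. The field $\delta\theta$ is luminal, and the other two speeds $v$ are given by
\begin{equation}
\label{disp}
\mathcal D(v^2)\equiv(Kv^2-b)(hv^2-\mathcal S)-2Q\,(n\mathcal G_{Qn})^2v^2=0 .
\end{equation}

The necessity of $\lambda>0$ and $b>0$ holds for any number of fluids. Indeed, the elimination of $Y$ is unchanged, and so is the gradient term of $\delta\chi$.

We remark that a negative $b$ is also harmful below the vector mass. If $b<-\lambda$, Eq.~\eqref{vector} has a tachyonic mass, which is of the Planck order unless $\lambda+b$ is tuned. If $-\lambda<b<0$, minimizing $\lambda(B_i+\partial_i\theta)^2+b(B_i+\partial_i\chi)^2$ over $B_i$ leaves $\frac{\lambda b}{\lambda+b}(\partial_i\varphi)^2$, so the light field inherits the negative gradient energy.

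\subsection{Application to the linear model}

In the linear model, $K=b$. The four best fits of \cite{Gadbail} have $-1.076\le\alpha\le-1.06$ and $M^2/\kappa^2=0.95^2$. They give $b/\kappa^2<-0.98$, so all of them contain a ghost.

A new fit cannot repair this. If $b>0$ and $\beta>-1$, Eq.~\eqref{qlin} gives $q>1$ whenever $\rho>0$ and $p\le0$. Moreover, for any $\beta$, the enthalpy $h$ vanishes when $p/\rho$ reaches $-1$. Thus the fluid of the linear model never crosses the phantom divide stably.

\section{Cosmological parameters}
\label{s5}

We now return to an arbitrary $f$ and determine what stability implies for the Hubble parameter, the EoS parameter and the gravitational wave distance.

\subsection{Hubble parameter}
\label{s5a}

Differentiating $\mathcal G_Q=b$ and $\mathcal G_n=-h/n$ along a solution with one fluid gives
\begin{equation}
\label{diff}
\dot b=\mathcal G_{QQ}\dot Q-3Hn\mathcal G_{Qn},\qquad \dot h+3Hh=-n\mathcal G_{Qn}\dot Q-3H\mathcal S .
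\end{equation}
Eliminating $\mathcal G_{Qn}$ and using $\dot Q=12\psi\dot\psi$, we obtain
\begin{equation}
\label{convex}
4K\dot\psi^2+3H^2\mathcal S=\mathcal C\equiv4\dot\psi\dot\Pi-H(\dot h+3Hh).
\end{equation}
Strict stability therefore requires $\mathcal C>0$.

Conversely, let $H>0$, $\psi$, $\lambda$ and $b$ satisfy Eqs.~\eqref{e1} and \eqref{e2} on a compact time interval. Define $\bar{\mathcal G}$ and $h$ by the right-hand sides of Eqs.~\eqref{e3} and \eqref{e4}, and put $\bar Q=6\psi^2$. We take dust, with $\rho=n=-T$. Since $n$ is strictly decreasing, every function of time is a function of $n$. For any function $c(n)$, we set
\begin{equation}
\label{recon}
\begin{gathered}
\mathcal G(Q,n)=\bar{\mathcal G}(n)+b(n)\left[Q-\bar Q(n)\right]+\frac{c(n)}2\left[Q-\bar Q(n)\right]^2,\\
\kappa^2f(Q,T)=\mathcal G(Q,-T)-T-\frac{M^2}{12}Q .
\end{gathered}
\end{equation}
On the curve $Q=\bar Q(n)$ we have $\mathcal G=\bar{\mathcal G}$ and $\mathcal G_Q=b$. The identity \eqref{balance} gives $-n\mathcal G_n=h$ there. Hence all of Eqs.~\eqref{e1}--\eqref{e4} hold for this $f$.

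Furthermore, $K=b+2\bar Qc$. If $\psi$ has no zero, we can choose $c$ so that $K$ is an arbitrarily small positive constant. Then $\mathcal C>0$ implies $\mathcal S>0$ by Eq.~\eqref{convex}. We have proved the following criterion.

\emph{Let $H>0$, $\psi\neq0$ and $\lambda$ be given on a compact interval, with $\psi$ of the form \eqref{psi}. They form a strictly stable dust solution for some $f(Q,T)$ if and only if}
\begin{equation}
\label{criterion}
\lambda>0,\qquad b=-\lambda-\frac{\dot\lambda}{2\psi}>0,\qquad h>0,\qquad \mathcal C>0 .
\end{equation}

These inequalities can be met for every smooth $H(z)>0$ on an interval $0\le z\le z_m$. We choose a finite $D>d_c(z_m)$ in Eq.~\eqref{psi}, and constants $\lambda_0,\epsilon>0$. We then use Eq.~\eqref{recon} with
\begin{equation}
\label{family}
\lambda=\lambda_0\left[(1+z)\left(1-\frac{d_c(z)}{D}\right)\right]^{2(1+\epsilon)},\qquad b=\epsilon\lambda,\qquad c=\frac{\epsilon\lambda}{H^2}.
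\end{equation}
This solves Eq.~\eqref{e2} and gives $K\ge b>0$, even if $\psi$ has zeros.

At $\epsilon=0$, the product $\lambda U^2$ is a positive constant times $a^{-4}$. Equations \eqref{h}, \eqref{diff} and \eqref{convex} therefore give, uniformly on the interval,
\begin{equation}
h=8\lambda U^2+O(\epsilon),\qquad n\mathcal G_{Qn}=O(\epsilon),\qquad \mathcal S=\frac h3+O(\epsilon).
\end{equation}
The solution is thus strictly stable for small $\epsilon$. In addition, $\mathcal D(0)>0$, $\mathcal D(\mathcal S/h)\le0$ with $0<\mathcal S/h<1$, and
\begin{equation}
\mathcal D(1)=2Q\left[c\,(h-\mathcal S)-(n\mathcal G_{Qn})^2\right]\ge0,
\end{equation}
because the first term in the bracket is positive of order $\epsilon$ and the second is $O(\epsilon^2)$. Both roots of Eq.~\eqref{disp} lie in $0<v^2\le1$.

\emph{Every smooth expansion history on a finite redshift range is therefore an exact, strictly stable solution without superluminal modes, for an explicit $f$ that is quadratic in $Q$.} An example is
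\begin{equation}
H(z)=H_0(1+z)^{\frac32(1+\omega_0+\omega_a)}\exp\left[-\frac{3\omega_az}{2(1+z)}\right],
\end{equation}
whose effective EoS has the CPL form with arbitrary $\omega_0$ and $\omega_a$, including values that cross $\omega=-1$. The same applies to the histories with CPL dark energy fitted in \cite{DESI}.

\subsection{Equation of state parameter}
\label{s5b}

A constraint on $\omega$ that is valid for all $f$ must consequently involve a second quantity. The natural one is $\Omega$. The metrics $g$ and $\hat g$ have the same light rays, and by Eq.~\eqref{EF} the fluid term in $\hat R_{\mu\nu}\ell^\mu\ell^\nu$, for a null vector $\ell$, is $h(u\cdot\ell)^2/2\lambda=3\Omega H^2(u\cdot\ell)^2$. Thus $\Omega$ measures how strongly the matter focuses light, just as it does in general relativity.

Consider a solution with $\lambda>0$ and $b>0$ on $N_1\le N\le N_2$, and suppose that
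\begin{equation}
\label{hyp}
-\bar q\le q_-\le q\le\bar q,\qquad \Omega\ge\bar\Omega>\frac43\bar q^{\,2},\qquad 0<\bar q<1,
\end{equation}
for some constants $q_-$, $\bar q$ and $\bar\Omega$. We pick any $\bar x$ with $\bar q<\bar x<\min\{1,\sqrt{3\bar\Omega}/2\}$, and define the positive numbers
\begin{equation}
\sigma=\frac32\bar\Omega-2\bar x^2,\qquad \mu=3+q_--\bar x,\qquad N_x=\frac1{\bar q}\ln\frac{\bar x}{\bar x-\bar q}.
\end{equation}

We first bound $x$, whose sign is constant by Eq.~\eqref{x}. If $x>0$, then $y=1/x$ obeys $y'=1-qy\ge1-\bar qy$. Since $y(N_1)>0$,
\begin{equation}
y(N)>\frac{1-e^{-\bar q(N-N_1)}}{\bar q}\ge\frac1{\bar x}\qquad\text{for }N\ge N_1+N_x .
\end{equation}
If $x<0$, then $y=-1/x$ obeys $-y'=1+qy\ge1-\bar qy$. The same argument, run backwards from $N_2$, gives $|x|<\bar x$ for $N\le N_2-N_x$. If $x\equiv0$, the bound holds everywhere. So either $N_2-N_1\le N_x$, or $|x|<\bar x$ on a subinterval of length $N_2-N_1-N_x$.

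On this subinterval $x<1$, so $r=(1-x)b/\lambda$ is positive. Equation \eqref{r} then implies
\begin{equation}
r'\ge\sigma+\mu r+2r^2 .
\end{equation}
We divide by the right-hand side and integrate. Since $r$ is finite and positive at both ends, we arrive at the main result.

\emph{For every $f(Q,T)$, every $M$ and all initial data, a stable epoch satisfying \eqref{hyp} obeys}
\begin{equation}
\label{main}
N_2-N_1<\frac1{\bar q}\ln\frac{\bar x}{\bar x-\bar q}+\int_0^\infty\frac{dr}{\sigma+\mu r+2r^2}.
\end{equation}
\emph{In particular, a stable epoch with constant $\Omega$ and constant $\omega\in(-1,1/3)$ can be arbitrarily long only if}
\begin{equation}
\label{threshold}
(1+3\omega)^2\ge3\Omega .
\end{equation}

The threshold \eqref{threshold} is sharp. Let $0<|q|<1$ and $0<\Omega<4q^2/3$ be constants. Equations \eqref{x} and \eqref{r} have the fixed point
\begin{equation}
x=q,\qquad r=\frac{\sqrt{9+16q^2-12\Omega}-3}{4}\in\left(0,\frac12\right).
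\end{equation}
There $H\propto a^{-1-q}$, $b=r\lambda/(1-q)\propto a^{-2(1-q+r)}$ and $h\propto a^{-4-2r}$. These scalings are reproduced by dust with
\begin{equation}
F=A_1Q^m-A_2(-T)^s-T,\qquad m=\frac{2+r}{1+q}>1,\qquad s=\frac{4+2r}{3},
\end{equation}
where the positive constants $A_1$ and $A_2$ are fixed by $mA_1Q^{m-1}=b$ and $sA_2n^s=h$. The remaining equation \eqref{e3} also holds, since $\mathcal G=bQ/m-h/s$ and its right-hand side both equal $6\lambda H^2(2r-q^2)$. Finally, $K=(2m-1)b$, $\mathcal S=(s-1)h$ and $\mathcal G_{Qn}=0$. This solution is strictly stable and subluminal for all $a$. Hence every pair with $-1<\omega<1/3$ and $(1+3\omega)^2>3\Omega>0$ is realized forever.

For $\omega=0$, Eq.~\eqref{threshold} allows at most $\Omega=1/3$, whereas a matter era has $\Omega\simeq1$. To make this quantitative, let us define a matter era generously by
\begin{equation}
\label{era}
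-\frac13\le\omega\le\frac1{30},\qquad \Omega\ge0.8 .
\end{equation}
We take $q_-=0$, $\bar q=0.55$ and $\bar x=0.75$, so that $\sigma=0.075$ and $\mu=2.25$. With $\delta=\sqrt{\mu^2-8\sigma}$, Eq.~\eqref{main} gives
\begin{equation}
N_2-N_1<\frac{\ln3.75}{0.55}+\frac1\delta\ln\frac{\mu+\delta}{\mu-\delta}<2.41+1.64=4.05 .
\end{equation}
The $\Lambda$CDM model with $\Omega_{m0}=0.3$ and matter-radiation equality at $z\simeq3400$ satisfies Eq.~\eqref{era} throughout $2\le z\le300$, which is $4.6$ e-folds. \emph{No stable solution of any Weyl type $f(Q,T)$ model satisfies Eq.~\eqref{era} on this range.} This conclusion does not depend on how dark energy behaves at $z<2$.

There is also an averaged form of the constraint, which needs no pointwise bounds on $\omega$ or $\Omega$. For $V=r+4(1-x)$, Eqs.~\eqref{x} and \eqref{r} give
\begin{equation}
V'=\frac32\Omega-2q^2+3r+\left[2(q-x)^2+(q-x)r+2r^2\right].
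\end{equation}
The bracket is non-negative. On a stable solution with $\psi>0$, we have $r>0$ and $0<V<-2\alpha_M$. Therefore
\begin{equation}
\int_{N_1}^{N_2}\left[3\Omega-(1+3\omega)^2\right]dN<4\,|\alpha_M(N_2)| .
\end{equation}

\subsection{Gravitational wave distance}
\label{s5c}

Stability has a consequence at low redshift as well. For the action \eqref{tensor}, the gravitational wave and electromagnetic luminosity distances are related by $d_L^{GW}/d_L=\sqrt{\lambda(0)/\lambda(z)}$ \cite{Belgacem,Amendola18}.

Suppose that the solution exists on $0\le z\le z_m$, and put $d_m=d_c(z_m)$. Since $\psi$ is finite, Eq.~\eqref{psi} requires $D\notin[0,d_m]$. Hence, for $z<z_m$,
\begin{equation}
x(z)<x_m(z)\equiv\frac{1+z}{H(z)\left[d_m-d_c(z)\right]} .
\end{equation}
Now let the solution be stable on a range $0\le z\le z_1<z_m$ on which $x_m\le1$. There $r>0$, and Eq.~\eqref{aM} gives the first of the bounds
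\begin{equation}
\label{gw}
\alpha_M(z)<-2\left[1-x_m(z)\right],\qquad \frac{d_L^{GW}(z)}{d_L(z)}<\frac{1}{(1+z)\left[1-d_c(z)/d_m\right]} .
\end{equation}
The second follows, for $0<z\le z_1$, by integrating the first over $\ln(1+z)$. \emph{Both bounds are optimal for each given $H(z)$.} Indeed, the stable solutions \eqref{family} approach equality when $D$ is close to $d_m$ and $\epsilon$ is then taken small.

For illustration, let $z_m$ be the redshift of last scattering, for which $H_0d_m\simeq3.1$ in the Planck cosmology \cite{Planck}. We assume only that $H_0d_m\ge3$, and that $H\ge H_0$ for $z\le1$. Then $H_0d_c\le z$ and $x_m\le(1+z)/(3-z)\le1$ on this range, so that
\begin{equation}
\label{numbers}
\alpha_M(0)<-\frac43,\qquad \frac{d_L^{GW}}{d_L}<\frac{3}{(1+z)(3-z)}\quad(0<z\le1).
\end{equation}
The ratio is below $0.8$ at $z=0.5$ and below $0.75$ at $z=1$, while general relativity predicts $1$. This ratio is the quantity constrained by standard siren catalogs \cite{GWTC}.

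\section{Conclusion}
\label{s6}

We have studied the EoS parameter in the Weyl type $f(Q,T)$ gravity without choosing $f$ and without an ansatz for the Weyl vector. The flatness constraint fixes this vector up to one constant, and the Lagrange multiplier acts as a dynamical Planck mass. The absence of ghost and gradient instabilities requires $\lambda>0$ and $\kappa^2f_Q+M^2/12>0$.

For the linear model, the complete equations lead to the Hubble parameter \eqref{HCPL}, and the phantom best fits of \cite{Gadbail} lie in the unstable region. A stable phantom crossing is possible with a nonlinear $f$, since Eqs.~\eqref{recon} and \eqref{family} realize any CPL history. These solutions establish existence only: in them, the coupling to $T$ makes the dust gravitate almost like radiation.

Our main result shows that no other choice of $f$ restores a standard cosmology. A sustained stable epoch with $-1<\omega<1/3$ needs $(1+3\omega)^2\ge3\Omega$, and this threshold cannot be improved. A matter era in the sense of Eq.~\eqref{era} lasts fewer than $4.05$ e-folds. Independently, stability at late times forces a large running of the Planck mass, with the optimal bounds \eqref{gw}.

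The results concern flat FLRW backgrounds and stability at short wavelengths, and we have not carried out a likelihood analysis. For a non-separable $f$ in the truncated prescription, we have not derived the stability conditions. The inequalities of sections \ref{s5b} and \ref{s5c} on the background still hold in that case for every solution with $\lambda>0$ and $b>0$, because their proofs use only Eqs.~\eqref{e1}--\eqref{e4}.

\section*{Data Availability Statement}

This work is analytical, and no data were generated.

\end{document}
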